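\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}

\def\BR{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Random contracts for an expert of unknown ability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A principal pays an expert to learn about a state and knows only some of the experiments he can run. Carroll (2019) found the deterministic contract with the best worst-case payoff. We solve the problem when the principal may randomize, for any finite set of states, any decision problem, and any set of known experiments. We show that: 1) an optimal lottery is uniform on a one-parameter family of contracts, each paying a fraction of the output of an averaged decision less a state-dependent transfer, 2) its guarantee is what the principal would earn if she knew that the expert had a particular convex cost of information, so screening adds nothing, 3) it strictly beats every deterministic contract unless paying nothing is optimal, and it can make an expert worth hiring when no deterministic contract does, 4) with two states the solution is explicit, and 5) Carroll's restricted investment contracts no longer suffice: in an example with three states, no lottery over them is optimal.
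\end{abstract}

\section{Introduction}

An expert knows better than his client what he can find out and at what cost. The client may be sure that he can carry out some particular study, but she cannot rule out shortcuts that pay him as well and tell her less. She may therefore look for the contract whose worst-case payoff, over everything the expert might be able to do, is largest.

\cite{Carroll19} found this contract among deterministic ones. In the ordinary moral hazard version of the problem it has since been shown that the principal does strictly better by drawing the contract at random, and the best lottery is known. To our knowledge the corresponding problem for information acquisition has remained open. This paper solves it.

To see what is at stake, suppose that there are two equally likely states and that the principal earns $1$ if she guesses the state and $0$ otherwise. On her own she earns $1/2$. She knows that the expert can learn the state at cost $1/10$, and she knows nothing else about him. No deterministic contract guarantees her more than $1/2$: whatever bonus she offers, he may have a free and sloppy method that he slightly prefers. But if she draws the bonus $\alpha$ from about $[0,0.41]$, with density proportional to $1/(1-\alpha)$, she guarantees about $0.59$. A method that is only just attractive at one bonus is not only just attractive at the others.

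Our main result gives the optimal lottery in general. The principal draws $t$ uniformly from an interval $[0,T]$. If the expert then reports $s$, she takes a decision with output $d_t(s)(\theta)$ in state $\theta$, and pays
\[
b_t(s)(\theta)=\int_0^t e^{-(t-u)}d_u(s)(\theta)\,du-\beta_t(\theta).
\]
The transfer $\beta_t$ makes the lowest payment in each state zero. The integral is the fraction $1-e^{-t}$ of the output of an averaged decision, the average being over the decisions that the same report would have triggered under lower draws. Those decisions are the ones that would be best if the report were mixed with noise, and the amount of noise falls to zero as $t$ rises to $T$.

The difficulty is in identifying the worst case. In ordinary moral hazard there is a worst outcome, zero output, and it is enough to consider actions that scale a known action toward it. An expert cannot change the distribution of the state. He can only be wrong, and the most damaging way to be wrong depends on the decisions being taken, which depend in turn on how accurate he is. We show that the least favorable cost of an experiment is the value of a control problem in which the experiment is gradually diluted with noise, and that the optimal lottery solves the dual of this problem.

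\paragraph{Related literature}

The model is that of \cite{Carroll19}, which carries the worst-case approach of \cite{Carroll15} over to information acquisition. He shows that the best deterministic contract is a \emph{restricted investment contract}. The expert chooses from a subset of the decisions, and is paid a fraction of the output of the decision he chooses, adjusted by a state-dependent transfer.

For ordinary moral hazard, \cite{K23} showed that randomizing strictly raises the guarantee. \cite{PT24} and \cite{KTV24} independently found the optimal lottery; see also their joint paper, \cite{KPTTV25}. It is supported on linear contracts, its slope has density proportional to $1/(1-\alpha)$, and screening does not improve on it. We borrow the outline of the proof of \cite{PT24}: an envelope argument for the lower bound, and for the upper bound a single technology in which the agent can always shade his action downward. What is new here is the family of contracts, the construction of that technology, and the duality that makes the two bounds meet. The conclusions also differ, since in our setting randomization changes the form of the contract and the set of experts worth hiring.

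\cite{CR21} study an expert whose cost of information is known. Like them and \cite{Carroll19}, we use the fact that a state-dependent transfer leaves the expert's incentives unchanged, so that it can be set to bring the lowest payment in each state to zero. Our solution for two states uses the least favorable pair of \cite{Huber65}.

\section{Model}\label{model}

There is a finite set of \emph{states} $\Theta$ and a common \emph{prior} $\pi$ with full support. A \emph{decision} is identified with its vector of outputs $d\in\BR^\Theta$. The set of decisions $D$ is nonempty, compact and convex; convexity holds if the principal can commit to mix decisions. Let
\[
Y(q)=\max_{d\in D}q\cdot d\quad(q\in\BR_+^\Theta),\qquad L=\max_{d\in D}\|d\|_\infty .
\]

An \emph{experiment} is a distribution $F$ over posteriors $q\in\Delta(\Theta)$ with mean $\pi$. The uninformative experiment is $F_\pi$. For a function $\phi$ of the posterior we write $\phi(F)$ for its expectation. Experiments form a compact set in the Wasserstein metric induced by the $\ell_1$ norm. An \emph{action} is a pair $(F,c)$ of an experiment and a cost $c\geq0$, and a \emph{technology} is a compact set of actions. The principal knows a technology $A_0$ containing $(F_\pi,0)$. The true technology of the agent, her expert, may be any $A\supseteq A_0$.

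A \emph{contract} is a nonempty compact set $C\subseteq D\times\BR_+^\Theta$ of \emph{options}. The agent picks an action, privately sees his posterior, and picks an option $(d,b)$. Decision $d$ is taken, the state $\theta$ is revealed, and he is paid $b(\theta)$. The requirement $b\geq0$ is limited liability. Both parties are risk-neutral, and unless we say otherwise the agent breaks ties in the principal's favor. At posterior $q$, his expected payment and her expected payoff are
\[
B_C(q)=\max_{(d,b)\in C}q\cdot b,\qquad
\Pi_C(q)=\max\{q\cdot(d-b):(d,b)\in C,\ q\cdot b=B_C(q)\}.
\]
Note that $\Pi_C\leq Y-B_C$. The agent chooses $(F,c)\in A$ to maximize $B_C(F)-c$, and $\Pi(C,A)$ denotes the largest value of $\Pi_C(F)$ over his optimal actions.

A \emph{lottery} $\sigma$ is a Borel distribution over contracts, which carry the Hausdorff metric. The technology is fixed before the contract is drawn, and the agent sees the contract before he acts. The \emph{guarantee} of $\sigma$ is
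\[
g(\sigma)=\inf_{A\supseteq A_0}\int\Pi(C,A)\,d\sigma(C).
\]
The integral is well defined by Lemma~\ref{usc} in the appendix. A lottery is \emph{optimal} if it maximizes the guarantee. The contract $D\times\{0\}$, which pays nothing, guarantees
\[
V_0=\max\{Y(F):(F,0)\in A_0\}\geq Y(\pi).
\]

\paragraph{Finite experiments and their dilutions.}

For a finite set of signals $S$, let $\mathcal P_S$ be the polytope of arrays $P=(P(s))_{s\in S}$ with $P(s)\in\BR_+^\Theta$ and $\sum_sP(s)=\pi$. The entry $P(s)(\theta)$ is the joint probability of signal $s$ and state $\theta$. We identify $P$ with the experiment it induces and call such experiments \emph{finite}. They are dense, as one sees by pooling nearby posteriors. If $\phi$ is positively homogeneous, as $Y$ and $B_C$ are, then $\phi(P)=\sum_s\phi(P(s))$. On $\mathcal P_S$ the function $Y$ is convex, is $L$-Lipschitz in the $\ell_1$ norm, and satisfies $Y(\pi)\leq Y(P)\leq L$.

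A \emph{dilution} of $P$ is a path $(Q_\tau)$ in $\mathcal P_S$, indexed by $\tau\geq0$ or by $\tau\in[0,T]$, such that $Q_0=P$ and every entry of $e^\tau Q_\tau$ is nondecreasing. No probability may shrink faster than at rate one. Since total mass is constant,
\begin{equation}\label{lip}
\|Q_{\tau'}-Q_\tau\|_1\leq2|\tau'-\tau|.
\end{equation}
Hence $\Lambda_\tau=\dot Q_\tau+Q_\tau$ exists and lies in $\mathcal P_S$ for almost every $\tau$. We call it the \emph{noise}. Conversely, every measurable path $\Lambda$ in $\mathcal P_S$ is the noise of a dilution of $P$. The dilutions of $P$ on $[0,T]$ form a convex set, which is compact in the uniform norm. A dilution may be continued by holding it constant.

\section{Results}\label{results}

\paragraph{Summary of results}

Proposition~\ref{lower} builds a class of lotteries and bounds their guarantees from below. The best of these bounds is a number $V$. Lemma~\ref{dual} shows that choosing the contracts in such a lottery is dual to choosing a dilution of a known experiment. Lemma~\ref{cost} turns the dual problem into a cost function on all experiments, and Proposition~\ref{upper} shows that against this cost function no contract earns more than $V$. Together they give the main result, Proposition~\ref{main}. Proposition~\ref{strict} shows that the gain from randomizing is strict.

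\paragraph{A class of lotteries}

Fix a horizon $T>0$. A \emph{plan} is a path
\[
x_t=\int_0^te^{-(t-u)}d_u\,du\qquad(0\leq t\leq T),
\]
where $u\mapsto d_u\in D$ is measurable. Thus $x_0=0$ and $\dot x_t=d_t-x_t$ almost everywhere. Since $D$ is convex, for $0<h\leq t$,
\begin{equation}\label{step}
x_t\in e^{-h}x_{t-h}+(1-e^{-h})D .
\end{equation}
In particular $x_t\in(1-e^{-t})D$. Plans are $2L$-Lipschitz, and the paths $d$ form a weakly compact subset of $L^2$. So the set of plans is compact in the uniform norm.

For a nonempty compact set of plans $M$ define
\[
H_t(q)=\max_{x\in M}q\cdot x_t,\qquad\beta_t(\theta)=\min_{x\in M}x_t(\theta),\qquad
C_t=D\times\{x_t-\beta_t:x\in M\}.
\]
Under $C_t$ the agent picks a payment vector and recommends a decision. When $M$ is finite we also consider the contract $\hat C_t$ that ties the two together. It has one option $(d_t,x_t-\beta_t)$ for each plan $x\in M$, where $d$ generates $x$.

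\begin{prop}\label{lower}
Let $(F,c)\in A_0$. The lottery that draws $t$ uniformly from $[0,T]$ and offers $C_t$ guarantees at least
\begin{equation}\label{bound}
\frac1T\left(H_T(F)+\int_0^T\pi\cdot\beta_t\,dt-c\right).
\end{equation}
If $M$ is finite, the same is true with $\hat C_t$ in place of $C_t$, however the agent breaks ties.
\end{prop}

\begin{proof}
Fix $A\supseteq A_0$ and let $W(t)=\max_{(F',c')\in A}\{H_t(F')-c'\}$. The function $W$ is Lipschitz, $W(0)=0$, and $W(T)\geq H_T(F)-c$. It is therefore enough to show that for almost every $t$ the principal's payoff is at least $W'(t)+\pi\cdot\beta_t$.

Every experiment has mean $\pi$, so the transfer lowers the agent's expected payment by the constant $\pi\cdot\beta_t$. The action $(F_t,c_t)$ that he chooses under $C_t$ thus attains $W(t)$, and the principal earns
\[
Y(F_t)-H_t(F_t)+\pi\cdot\beta_t .
\]
By (\ref{step}), $H_t\leq e^{-h}H_{t-h}+(1-e^{-h})Y$, which rearranges to
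\[
H_{t-h}\geq H_t-(e^h-1)(Y-H_t).
\]
Evaluating at $F_t$ and subtracting $c_t$ gives $W(t-h)\geq W(t)-(e^h-1)(Y(F_t)-H_t(F_t))$. Hence $W'(t)\leq Y(F_t)-H_t(F_t)$ wherever $W$ is differentiable, as required.

Now let $M$ be finite. For almost every $t\in(0,T)$, $W$ is differentiable and $\dot x_t=d_t-x_t$ for all $x\in M$. At such a $t$, take any optimal action $(F',c')$ under $\hat C_t$ and any optimal, possibly random, choice of plan $x^q$ at each posterior $q$. The function $u\mapsto E[q\cdot x_u^q]-c'$ lies below $W$ and touches it at $t$. So $W'(t)=E[q\cdot(d_t^q-x_t^q)]$, and the principal earns exactly $W'(t)+\pi\cdot\beta_t$.
\end{proof}

The best bound of this kind is
\begin{equation}\label{V}
V=\sup_{(F,c)\in A_0,\ T>0}\frac{G(F,T)-c}{T},
\end{equation}
where
\begin{equation}\label{G}
G(F,T)=\max_M\left\{H_T(F)+\int_0^T\pi\cdot\beta_t\,dt\right\}.
\end{equation}
The maximum exists by Theorem~\ref{blaschke}. We set $G(F,0)=0$. Each $H_T$ is convex and $L$-Lipschitz. Therefore $G(\cdot,T)$ is convex, $L$-Lipschitz, and nondecreasing in Blackwell's order.

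\paragraph{Dealing with limited liability}

Limited liability enters (\ref{G}) through the minimum that defines $\beta_t$. The next lemma replaces this minimum by a choice of noise.

\begin{lma}\label{dual}
For $P\in\mathcal P_S$,
\begin{equation}\label{dualeq}
G(P,T)=\min_Q\int_0^TY(Q_\tau)\,d\tau,
\end{equation}
where $Q$ ranges over the dilutions of $P$. The maximum in (\ref{G}) is attained with one plan $x(s)$ for each signal. Its decisions $d_t(s)$ maximize $Q_{T-t}(s)\cdot d$ for almost every $t$, where $Q$ is a minimizer in (\ref{dualeq}).
\end{lma}

\begin{proof}
Take a plan $x(s)$, generated by $d(s)$, for each $s$, and a dilution $Q$ with noise $\Lambda$. Almost everywhere,
\[
\frac{d}{dt}\sum_sQ_{T-t}(s)\cdot x_t(s)=\sum_sQ_{T-t}(s)\cdot d_t(s)-\sum_s\Lambda_{T-t}(s)\cdot x_t(s).
\]
Integrating gives two expressions for the same quantity:
\begin{align}
J(d,Q)&=\int_0^T\sum_sQ_{T-t}(s)\cdot d_t(s)\,dt\label{J1}\\
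&=\sum_sP(s)\cdot x_T(s)+\int_0^T\sum_s\Lambda_{T-t}(s)\cdot x_t(s)\,dt .\label{J2}
\end{align}
By (\ref{J1}), $\max_dJ(d,Q)=\int_0^TY(Q_\tau)\,d\tau$. In (\ref{J2}) the minimizing noise puts the mass of each state $\theta$ on a signal with the lowest $x_t(s)(\theta)$. So
\begin{equation}\label{minJ}
\min_QJ(d,Q)=\sum_sP(s)\cdot x_T(s)+\int_0^T\sum_\theta\pi(\theta)\min_sx_t(s)(\theta)\,dt .
\end{equation}

The maximum of (\ref{minJ}) over $d$ is $G(P,T)$. Indeed, (\ref{minJ}) is at most the objective in (\ref{G}) for $M=\{x(s):s\in S\}$. Conversely, given $M$, let $x(s)\in M$ maximize $P(s)\cdot x_T$. The first term of (\ref{minJ}) is then $H_T(P)$, and the second is at least $\int_0^T\pi\cdot\beta_t\,dt$.

Finally, $J$ is affine and continuous in each argument, with the weak $L^2$ topology on $d$ and the uniform topology on $Q$, and both range over compact convex sets. By Theorem~\ref{sion} it has a saddle point. This proves all the claims.
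\end{proof}

We record three consequences. For every experiment $F$,
\begin{gather}
TY(F)-LT^2\leq G(F,T)\leq TY(F),\label{small}\\
G(F,T)\leq TY(\pi)+2L,\label{large}\\
|G(F,T)-G(F,T')|\leq L|T-T'|.\label{cont}
\end{gather}
By continuity in $F$ it is enough to check these for finite $P$. The left side of (\ref{small}) follows from (\ref{lip}), and the right side from the constant dilution. For (\ref{large}), use constant uninformative noise, for which convexity gives $Y(Q_\tau)\leq Y(\pi)+e^{-\tau}(Y(P)-Y(\pi))$. For (\ref{cont}), truncate or continue an optimal dilution. Letting $T\to0$ in (\ref{small}) shows that $V\geq V_0$.

\paragraph{The least favorable cost}

For $v>Y(\pi)$ define
\[
c_v(F)=\sup_{T\geq0}\{G(F,T)-vT\}.
\]
This is a well-behaved cost of information. It is convex, $L$-Lipschitz and Blackwell monotone, it vanishes at $F_\pi$, and by (\ref{large}) it takes values in $[0,2L]$. By (\ref{V}),
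\begin{equation}\label{equiv}
v\geq V\quad\text{if and only if}\quad c_v(F)\leq c\ \text{ for all }(F,c)\in A_0 .
\end{equation}
The minimizer in (\ref{dualeq}) may depend on the horizon. The next lemma shows that a single dilution nevertheless accounts for $c_v$.

\begin{lma}\label{cost}
For $v>Y(\pi)$ and $P\in\mathcal P_S$,
\[
c_v(P)=\min_Q\int_0^\infty\big(Y(Q_\tau)-v\big)^+d\tau,
\]
where $Q$ ranges over the dilutions of $P$.
\end{lma}

\begin{proof}
By Lemma~\ref{dual}, for every dilution $Q$ and every $T$,
\[
G(P,T)-vT\leq\int_0^T(Y(Q_\tau)-v)\,d\tau\leq\int_0^\infty(Y(Q_\tau)-v)^+d\tau .
\]
It remains to find a dilution for which the last integral is at most $c_v(P)$. If $Y(P)\leq v$ the constant dilution will do, so suppose $Y(P)>v$. Let $\mathcal O(T)$ be the nonempty convex set of minimizers in (\ref{dualeq}).

\begin{center}
\emph{Step 1: $Y(Q_\tau)$ is nonincreasing for every $Q\in\mathcal O(T)$}
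\end{center}

Suppose not. Then there are a level $\ell$ and times $\tau_1<\tau_2\leq T$ such that $Y(Q_{\tau_1})=\ell$, $Y(Q_\tau)>\ell$ on $(\tau_1,\tau_2)$, and either $\tau_2=T$ or $Y(Q_{\tau_2})=\ell$. If $\tau_2=T$, holding $Q$ constant from $\tau_1$ strictly lowers the integral. Otherwise, on $[\tau_1,\tau_2]$ use the constant noise
\[
\Lambda=\frac{Q_{\tau_2}-e^{-(\tau_2-\tau_1)}Q_{\tau_1}}{1-e^{-(\tau_2-\tau_1)}}\in\mathcal P_S .
\]
The new path runs along the segment from $Q_{\tau_1}$ to $Q_{\tau_2}$ and arrives at time $\tau_2$. On this segment $Y\leq\ell$ by convexity, so again the integral strictly falls. Both cases contradict optimality.

\begin{center}
\emph{Step 2: $Y(Q_T)=v$ for some $T$ and some $Q\in\mathcal O(T)$}
\end{center}

Let $\mathcal T_+$ be the set of $T>0$ for which some $Q\in\mathcal O(T)$ has $Y(Q_T)\geq v$. Define $\mathcal T_-$ in the same way with $Y(Q_T)\leq v$. These sets cover $(0,\infty)$.

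Both are closed in $(0,\infty)$. To see this, let $T_n\to T$ and continue each $Q^n\in\mathcal O(T_n)$ by holding it constant. By (\ref{lip}) a subsequence converges uniformly on bounded intervals to a dilution $Q$. By (\ref{cont}) its restriction to $[0,T]$ lies in $\mathcal O(T)$, and along the subsequence $Y(Q^n_{T_n})\to Y(Q_T)$.

Both are nonempty. Small $T$ belong to $\mathcal T_+$ by (\ref{lip}). Large $T$ belong to $\mathcal T_-$, because Step 1 and (\ref{large}) give $Y(Q_T)\leq G(P,T)/T\leq Y(\pi)+2L/T$.

Since $(0,\infty)$ is connected, some $T$ lies in both sets. Since $\mathcal O(T)$ is convex and $Y(Q_T)$ is continuous in $Q$, some $Q\in\mathcal O(T)$ has $Y(Q_T)=v$.

Hold this $Q$ constant after $T$. By Step 1, $Y(Q_\tau)\geq v$ on $[0,T]$. So $\int_0^\infty(Y(Q_\tau)-v)^+d\tau=G(P,T)-vT\leq c_v(P)$.
\end{proof}

Fix $\bar c\geq2L$ at least as large as every cost in $A_0$, and let
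\[
A_v=\{(F,c):c_v(F)\leq c\leq\bar c\}.
\]
This is a technology under which the agent can run any experiment $F$ at cost $c_v(F)$.

\begin{prop}\label{upper}
Let $v>Y(\pi)$. Then $\Pi(C,A_v)\leq v$ for every contract $C$.
\end{prop}

\begin{proof}
Write $B=B_C$, and let $F$ be the experiment the agent chooses. It maximizes $B(F)-c_v(F)$ over all experiments. Since $\Pi_C\leq Y-B$, it is enough to show that $B(F)\geq Y(F)-v$.

Take a finite experiment $P$, a dilution $Q$ that attains the minimum in Lemma~\ref{cost}, and $h>0$. The path $(Q_{h+\tau})_{\tau\geq0}$ is a dilution of $Q_h$. So Lemma~\ref{cost} and (\ref{lip}) give
\[
c_v(Q_h)\leq c_v(P)-\int_0^h(Y(Q_\tau)-v)\,d\tau\leq c_v(P)-h(Y(P)-v)+Lh^2 .
\]
Payments are nonnegative and $Q_h\geq e^{-h}P$, so $B(Q_h)\geq e^{-h}B(P)$. The agent could have chosen $Q_h$. Therefore
\[
B(F)-c_v(F)\geq e^{-h}B(P)-c_v(P)+h(Y(P)-v)-Lh^2 .
\]
Let $P\to F$. As $B$, $Y$ and $c_v$ are continuous,
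\[
(1-e^{-h})B(F)\geq h(Y(F)-v)-Lh^2 .
\]
Divide by $h$ and let $h\to0$.
\end{proof}

The agent can always save $Y(F)-v$ at the margin by letting in a little noise. Under limited liability this costs him at most his expected payment. To stop him, the principal must hand over all output in excess of $v$.

\paragraph{Optimal lottery}

We can now put the two bounds together.

\begin{prop}\label{main}
An optimal lottery exists, and
\[
\max_\sigma g(\sigma)=V=\inf_{A\supseteq A_0}\ \sup_C\ \Pi(C,A).
\]
Moreover:
\begin{itemize}
\item if $V=V_0$, paying nothing is optimal;
\item if $V>V_0$, the supremum in (\ref{V}) is attained at some $(F,c)$ and $T$, and for any $M$ attaining $G(F,T)$ the uniform lottery over $(C_t)_{t\in[0,T]}$ is optimal;
\item if $V>Y(\pi)$, the infimum is attained by $A_V$.
\end{itemize}
\end{prop}

\begin{proof}
Proposition~\ref{lower} gives $\sup_\sigma g(\sigma)\geq V$. For every $\sigma$ and $A\supseteq A_0$ we have $g(\sigma)\leq\sup_C\Pi(C,A)$. If $v\geq V$ and $v>Y(\pi)$, then $A_v\supseteq A_0$ by (\ref{equiv}), and $\sup_C\Pi(C,A_v)\leq v$ by Proposition~\ref{upper}. Take $v=V$ if $V>Y(\pi)$, and let $v\downarrow V$ otherwise. This proves the two equalities, with a supremum over $\sigma$, and the first and third items.

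Suppose $V>V_0$, and take a maximizing sequence $(F_n,c_n,T_n)$ in (\ref{V}). Since $V>Y(\pi)$, (\ref{large}) shows that $T_n$ is bounded. Pass to a subsequence with limit $(F,c,T)$, where $(F,c)\in A_0$. By (\ref{small}),
\[
V\leq\liminf_n\,\big(Y(F_n)-c_n/T_n\big).
\]
If $T=0$, this forces $c=0$ and $V\leq Y(F)\leq V_0$, a contradiction. So $T>0$, and by continuity of $G$ the supremum is attained. Proposition~\ref{lower} completes the proof.
\end{proof}

In the optimal lottery the piece rate $\alpha=1-e^{-t}$ has density $1/(T(1-\alpha))$ on $[0,1-e^{-T}]$. Each payment has the form $\alpha\bar d-\beta_t$, where $\bar d=x_t/\alpha\in D$ is an averaged decision. If the known experiment $F$ has finitely many signals, Lemma~\ref{dual} supplies an optimal lottery over contracts $\hat C_t$ with one option per signal. This is the lottery described in the introduction.

The value $V$ does not depend on how ties are broken. Replacing $M$ by a finite $\varepsilon$-net of $M$ lowers $H_T$ by at most $\varepsilon$ and can only raise $\beta_t$. So the second part of Proposition~\ref{lower} approaches $V$ under any tie-breaking rule.

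Nor can screening raise the guarantee. Suppose the agent first sends a message, which determines the lottery from which his contract is drawn. If his technology is $A_v$, the principal earns at most $v$ from whichever contract results.

\paragraph{The gain from randomizing}

Apart from the case in which nothing need be paid, randomization is essential.

\begin{prop}\label{strict}
If $V>V_0$, the supremum of the guarantees of deterministic contracts is strictly less than $V$.
\end{prop}

\begin{proof}
By Lemma~\ref{usc} the supremum is attained. Suppose, for a contradiction, that a contract $C$ guarantees $V$, and write $B=B_C$. Let $(F,c)$ be the action chosen under $A_V$. Then $c=c_V(F)$ and, by Proposition~\ref{upper}, $\Pi_C(F)=V$.

Suppose $c>0$, and let $F'=(1-\eta)F+\eta F_\pi$. For small $\eta>0$ we have $B(F')>B(F)-c$, and the right side is at least the agent's utility from any action in $A_0$. Under $A_0\cup\{(F',0)\}$ he therefore chooses $F'$. The principal earns at most $(1-\eta)V+\eta Y(\pi)<V$, a contradiction.

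So $c_V(F)=0$, and (\ref{small}) gives $Y(F)\leq V$. Since $V=\Pi_C(F)\leq Y(F)-B(F)$, we get $B(F)=0$. By Jensen's inequality $B(\pi)=0$, and as $\pi$ has full support every payment in $C$ is zero. Under $A_0$ the agent then takes a free action, and the principal earns at most $V_0<V$, again a contradiction.
\end{proof}

\section{Optimal lottery in different decision problems}\label{special}

\paragraph{Guessing the state}

Let there be $n\geq2$ equally likely states and let $D=\Delta(\Theta)$, so that a correct guess earns $1$ and $Y(\pi)=1/n$. Besides $(F_\pi,0)$, the principal knows of the fully revealing experiment $P$ at cost $c>0$.

For $a\in[1/n,1]$, let $P^a$ report the true state with probability $a$ and a uniformly chosen wrong state otherwise. Every dilution of $P$ has $Y(Q_\tau)\geq\max\{e^{-\tau},1/n\}$, and the dilution $Q_\tau=P^{\max\{e^{-\tau},1/n\}}$ attains this bound. By Lemma~\ref{cost}, $c_v(P)=1-v+v\ln v$ for $1/n<v\leq1$. So by (\ref{equiv}) the expert is worth hiring, in the sense that $V>1/n$, exactly when
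\[
c<1-\frac{1+\ln n}{n}.
\]
In that case $V$ solves $1-V+V\ln V=c$. The optimal lottery has $T=-\ln V$ and pays a bonus $\alpha\in[0,1-V]$ for a correct guess.

No deterministic contract guarantees more than $\max\{1/n,((1-\sqrt c)^+)^2\}$. To see this, let $B$ be its payment function and $m=B(P)$. If $m-c<B(\pi)$, the agent learns nothing under $A_0$. Otherwise $m\geq c>0$, so $B(\pi)>0$ and $m>c$. For $a\in(1-c/m,1]$, add the experiment $P^{\max\{a,1/n\}}$ at no cost. It pays at least $am>m-c$, so he chooses it, and the principal earns at most $\max\{1/n,a(1-m)\}$. Let $a\downarrow1-c/m$. The product $(1-c/m)(1-m)$ is at most $(1-\sqrt c)^2$, and it is negative when $m>1$.

With $n=2$, a deterministic contract can thus improve on guessing only if $c<(1-1/\sqrt2)^2\approx0.086$. A lottery does so whenever $c<(1-\ln2)/2\approx0.153$.

\paragraph{Two states}

With two states, one dilution is the worst for all decision problems at once. Let $\Theta=\{1,2\}$, and let $P$ be a finite experiment whose signals all have positive probability. Write $P(s)=(P_1(s),P_2(s))$. For $\tau>0$ let $k_1,k_2>0$ solve
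\begin{align*}
\sum_s\big(k_1P_2(s)-P_1(s)\big)^+&=(e^\tau-1)\pi(1),\\
\sum_s\big(k_2P_1(s)-P_2(s)\big)^+&=(e^\tau-1)\pi(2).
\end{align*}
Both numbers increase continuously and without bound in $\tau$, and $k_1k_2$ has a limit of at most $1$ as $\tau\to0$. Let $\bar\tau\geq0$ be the time at which $k_1k_2$ reaches $1$. Set $Q_0=P$, and for $0<\tau\leq\bar\tau$ set
\begin{equation}\label{huber}
Q_\tau(s)=e^{-\tau}\big(\max\{P_1(s),k_1P_2(s)\},\ \max\{P_2(s),k_2P_1(s)\}\big).
\end{equation}
Hold $Q$ constant after $\bar\tau$. Formula (\ref{huber}) censors the posterior odds of state $2$ to the interval $[k_2,1/k_1]$. It is the least favorable pair of \cite{Huber65} at contamination level $1-e^{-\tau}$, and the proof below follows his argument.

\begin{prop}\label{two}
The path $Q$ is a dilution of $P$. For every $D$ and every $\tau$, it minimizes $Y(Q_\tau)$ among all dilutions of $P$. Hence
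\[
c_v(P)=\int_0^\infty\big(Y(Q_\tau)-v\big)^+d\tau .
\]
For $T\leq\bar\tau$, the maximum $G(P,T)$ is attained by the plans whose decisions $d_t(s)$ are optimal at the posterior of $Q_{T-t}(s)$, ties being resolved by a fixed Borel function of the posterior.
\end{prop}

\begin{proof}
The equations for $k_1$ and $k_2$ say that $Q_\tau\in\mathcal P_S$, and $e^\tau Q_\tau$ is nondecreasing because $k_1$ and $k_2$ are. At $\bar\tau$ all signals have the same odds, so for $\tau\geq\bar\tau$ the value $Y(Q_\tau)=Y(\pi)$ is as low as possible.

Fix $0<\tau<\bar\tau$, and let $d(s)$ be the selected optimal decision for $Q_\tau(s)$. If $d$ and $d'$ are optimal at odds $\rho<\rho'$, then
\[
\rho\,(d'(2)-d(2))\leq d(1)-d'(1)\leq\rho'\,(d'(2)-d(2)),
\]
so $d'(2)\geq d(2)$ and $d'(1)\leq d(1)$. Write $e^\tau Q_\tau=P+Z$. In state $1$, $Z$ charges only signals with the highest odds $1/k_1$, and these minimize $d(s)(1)$. In state $2$ it charges only signals with the lowest odds $k_2$, and these minimize $d(s)(2)$.

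Any other dilution has $e^\tau Q'_\tau=P+Z'$, where $Z'\geq0$ has the same mass as $Z$ in each state. Therefore
\[
Y(Q'_\tau)\geq\sum_sQ'_\tau(s)\cdot d(s)\geq\sum_sQ_\tau(s)\cdot d(s)=Y(Q_\tau).
\]
The formula for $c_v$ follows from Lemma~\ref{cost}. The same inequalities show that the stated decisions satisfy $J(d,Q')\geq\int_0^TY(Q_\tau)\,d\tau=G(P,T)$ for all $Q'$. By (\ref{minJ}) their plans are optimal.
\end{proof}

When the known experiments are finite and $V>V_0$, this gives a complete recipe:
\begin{itemize}
\item \textbf{Guarantee:} $V$ is the least $v$ such that $\int_0^\infty(Y(Q_\tau)-v)^+d\tau\leq c$ for every known action $(P,c)$.
\item \textbf{Horizon:} take a known action with $c>0$ for which this holds with equality, and let $T$ solve $Y(Q_T)=V$.
\item \textbf{Decisions:} at draw $t$, act on the reported odds after censoring them as in $Q_{T-t}$.
\end{itemize}

\section{Three state, three decision example}\label{example}

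A \emph{restricted investment contract} has the form $\{(d,\alpha d-\beta):d\in R\}$, where $R\subseteq D$ is nonempty and compact, $\alpha\geq0$, $\beta\in\BR^\Theta$, and all payments are nonnegative. We now show that lotteries over such contracts can be strictly suboptimal.

There are three equally likely states, and $D$ is the convex hull of a safe, a moderate and a bold decision:
\begin{center}
\begin{tabular}{r|rrr}
 & $\theta=1$ & $\theta=2$ & $\theta=3$\\ \hline
safe & $0$ & $0$ & $0$\\
moderate & $-3$ & $6$ & $-3$\\
bold & $-30$ & $3$ & $3$
\end{tabular}
\end{center}
Here $Y(\pi)=0$. For $a\in[2/3,1]$, let $P^a$ be the experiment
\[
P^a(\text{good})=\tfrac13(1-a,\ a,\ 1),\qquad P^a(\text{bad})=\tfrac13(a,\ 1-a,\ 0).
\]
Weighted by the probability of the signal, the safe, moderate and bold decisions yield $0$, $3a-2$ and $11a-9$ after good news. After bad news they yield $0$, $2-3a$ and $1-11a$. So
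\[
y(a)=Y(P^a)=\max\{3a-2,\ 11a-9\},
\]
and the bold decision is best after good news when $a\geq7/8$. Note that $y(3/4)=1/4$. The known actions are $(F_\pi,0)$ and $(P^1,c_0)$, where
\[
c_0=\int_{3/4}^1\frac{y(a)-1/4}{a}\,da\approx0.168 .
\]

\begin{prop}\label{ric}
In this example $V=1/4$, while every lottery over restricted investment contracts guarantees at most $6/25$.
\end{prop}

\begin{proof}

\begin{center}
\emph{Step 1: the optimal guarantee}
\end{center}

Let $T=\ln(4/3)$. The path $Q_\tau=P^{e^{-\tau}}$ on $[0,T]$, held constant afterwards, is a dilution of $P^1$. Lemma~\ref{cost} gives $c_{1/4}(P^1)\leq c_0$, so $V\leq1/4$ by (\ref{equiv}).

For the reverse inequality, put $a=e^{t-T}$. Let $d_t(\text{bad})$ be safe, and let $d_t(\text{good})$ be moderate for $a<7/8$ and bold for $a\geq7/8$. These decisions are optimal for $Q_{T-t}=P^a$. The plans are $x_t(\text{bad})=0$ and
\[
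x_t(\text{good})=\frac1a\Big(\min\{a-\tfrac34,\tfrac18\}\,(-3,6,-3)+(a-\tfrac78)^+\,(-30,3,3)\Big).
\]
Since $a\leq1$, this vector is nonpositive in states $1$ and $3$ and nonnegative in state $2$. The noise of $Q$ on $[0,T]$ reports good news in states $1$ and $3$ and bad news in state $2$. It therefore attains the minimum in (\ref{minJ}), and
\[
G(P^1,T)\geq J(d,Q)=\int_0^Ty(e^{-\tau})\,d\tau=c_0+T/4 .
\]
So $V\geq1/4$.

\begin{center}
\emph{Step 2: a technology}
\end{center}

Let $v(a)=6/25$ for $a\leq15/16$ and $v(a)=5/16$ for $a>15/16$. Define
\[
\kappa(a)=\int_{2/3}^a\frac{(y(u)-v(u))^+}{u}\,du,\qquad A=A_0\cup\{(P^a,\kappa(a)):2/3\leq a\leq1\}.
\]
Comparing integrands,
\[
\kappa(1)-c_0\leq\tfrac1{100}\ln\tfrac{45}{32}-\tfrac1{16}\ln\tfrac{16}{15}<0.0035-0.0040<0,
\]
so the agent never chooses $(P^1,c_0)$. If he chooses $F_\pi$ or $P^{2/3}$, the principal earns at most $0$.

Suppose he chooses $P^a$ with $a>2/3$, taking option $(d,b)$ after good news and $(d',b')$ after bad news. With these reports, his expected payment under $P^u$ is
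\[
uz+\tfrac13\big(b(1)+b'(2)+b(3)\big),\qquad z=\tfrac13\big(b(2)-b(1)+b'(1)-b'(2)\big).
\]
He does not gain by lowering $a$, so $z$ is at least the left derivative of $\kappa$. That is, $az\geq y(a)-v(a)$. Let $\Delta\geq0$ be the amount by which expected output falls short of $y(a)$. The principal then earns at most
\begin{equation}\label{exbound}
v(a)-\Delta-b(3)/3 .
\end{equation}
For $a\leq15/16$ this is at most $6/25$.

\begin{center}
\emph{Step 3: restricted investment contracts when $a>15/16$}
\end{center}

Let $\lambda$ be the weight on the bold decision in $d$, let $\mu$ be the weight on the safe decision in $d'$, and let $\zeta=(1-\lambda)+(1-\mu)$. After each signal the best of the three decisions beats the other two by at least $1/2$. So $\Delta\geq\zeta/2$.

In state $3$ we have $d(3)\geq3-6(1-\lambda)$ and $d'(3)\leq3(1-\mu)$. Since $b-b'=\alpha(d-d')$ and payments are nonnegative, $b(3)/3\geq\alpha(1-2\zeta)^+$.

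The difference between outputs in states $2$ and $1$ lies in $[0,33]$ throughout $D$, so $z\leq11\alpha$. On the other hand $z\geq y(a)-5/16\geq1$. Hence $\alpha\geq1/11$, and
\[
\Delta+b(3)/3\geq\frac\zeta2+\frac{(1-2\zeta)^+}{11}\geq\frac1{11}.
\]
By (\ref{exbound}) the principal earns at most $5/16-1/11<6/25$. Thus every restricted investment contract earns at most $6/25$ against $A$, and so does every lottery over them.
\end{proof}

\section{Discussion}

We have kept the assumptions of the deterministic theory: the prior is common, the state is verified whatever the decision, and both parties are risk-neutral. As in all work on random robust contracts, it matters that the technology is fixed before the draw. We exhibit one optimal lottery and do not describe all of them.

\subsection{Restricted investment contracts}

The contracts of \cite{Carroll19} and our contracts $\hat C_t$ both pay $\alpha\bar d-\beta$ for some decision $\bar d$. In his, $\bar d$ is the decision taken. In ours it is an average of the decisions taken at lower draws, so the expert is paid on a notional portfolio that lags behind the real one.

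Section~\ref{example} shows what the lag achieves. The bold decision does well in state $3$, but the expert's effort goes into telling state $1$ from state $2$. Paying him on the bold decision hands him a rent in state $3$ that buys no effort. A restricted investment contract can remove this rent only by distorting the decision. The optimal lottery takes the bold decision and removes the rent too, because the moderate decisions in the average offset the gain in state $3$.

\subsection{Linear contracts}

If the decisions $d_t(s)$ do not depend on $t$, the averaged and actual decisions coincide. The optimal lottery then randomizes only the scale of the contract, as in \cite{PT24} and \cite{KTV24}, and in the guessing problem of Section~\ref{special} the equation for $V$ is the same as theirs.

One difference remains even there. In ordinary moral hazard, lotteries and deterministic contracts have positive guarantees under the same condition, that some known action has positive surplus. An expert who does no work can still guess, and is sometimes right. This leaves him a rent, and the two kinds of contract stop being useful at different levels of cost.

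\subsection{Other related literature}

Contracts for experts with a known technology go back to \cite{DS87}, and \cite{Osband89} adds private information about the cost of sampling. \cite{LHSW22} and \cite{PW22} optimize scoring rules for a given information structure. \cite{WC22} and \cite{DT22} extend the deterministic theory of robust contracts to hierarchies and teams.

\section{Conclusion}

We have found the best guarantee available to a principal who knows only part of what her expert can do, and a lottery that attains it. The guarantee is governed by a single cost function, which prices an experiment by the output in excess of a threshold that accrues while it is diluted. The lottery is uniform along a path of contracts that pay on averaged decisions. It strictly improves on deterministic contracts whenever payment is needed, it widens the range of experts worth hiring, and in general it cannot be replaced by a lottery over restricted investment contracts.

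\appendix

\section{Results used in Sections~\ref{model} and~\ref{results}}

\begin{thm}\label{sion}
(A case of the minimax theorem of \cite{Sion58}.) Let $X$ and $X'$ be nonempty compact convex subsets of topological vector spaces, and let $J:X\times X'\to\BR$ be affine and continuous in each argument. Then $J$ has a saddle point, and $\max_X\min_{X'}J=\min_{X'}\max_XJ$.
\end{thm}

\begin{thm}\label{blaschke}
(Blaschke selection theorem.) The nonempty compact subsets of a compact metric space form a compact space in the Hausdorff metric.
\end{thm}

\begin{lma}\label{usc}
For each technology $A$, the maximum defining $\Pi(C,A)$ is attained, and $\Pi(\cdot,A)$ is upper semicontinuous and at most $L$. Some deterministic contract has the largest guarantee among deterministic contracts.
\end{lma}

\begin{proof}
The function $B_C(q)$ is jointly continuous. So if $(C_n,q_n)\to(C,q)$, any options that are optimal for the agent at $(C_n,q_n)$ have a subsequence converging to an option that is optimal at $(C,q)$. Hence $\Pi_C(q)$ is jointly upper semicontinuous, and it is at most $L$. By Skorokhod's representation and Fatou's lemma, $\Pi_C(F)$ is jointly upper semicontinuous as well. The agent's optimal actions form a correspondence from contracts to the compact set $A$ with nonempty values and closed graph. This gives the first sentence.

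The guarantee of a deterministic contract is an infimum of upper semicontinuous functions, and so is upper semicontinuous. Paying nothing guarantees at least $-L$. Any contract $C$ that does so satisfies $-L\leq\Pi(C,A_0)\leq L-B_C(\pi)$ by Jensen's inequality, so all its payment vectors satisfy $\pi\cdot b\leq2L$. By Theorem~\ref{blaschke} such contracts lie in a compact set, on which the guarantee attains its maximum.
\end{proof}

\end{document}
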